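\documentclass[12pt,a4paper]{amsart}
\usepackage[text={16cm,24.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\Dr}{\mathrm{Dr}}
\newcommand{\cF}{\mathcal{F}}

\title{The Dimension of the Space of Tropical Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For large $n$, the dimension of the Dressian $\Dr(3,n)$ lies between
$0.1909015\,n^2$ and $0.1909016\,n^2$. We give the exact leading constant under
the hypothesis that certain projective planes do not exist, and we show that this
hypothesis is necessary. The Dressian $\Dr(3,2401)$ has dimension $1100049$, and
the dimension of $\Dr(3,2353)$ decides whether there is a projective plane of
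order $48$. The proofs use arrangements of rooted trees.
\end{abstract}

\section{Introduction}

A tropical plane in $\TP^{n-1}$ is given by a real function $p$ on the
three-element subsets of $[n]$ such that
\begin{equation}\label{eq:3term}
 \min\{\,p(xyz)+p(xvw),\ p(xyv)+p(xzw),\ p(xyw)+p(xzv)\,\}
\end{equation}
is attained at least twice for any five distinct points. These functions form a
polyhedral fan, the \emph{Dressian} $\Dr(3,n)$. Following \cite{HJJS}, we factor
out the lineality space and intersect with a sphere. Thus $\dim\Dr(3,n)+1$ is the
largest number of parameters in a combinatorial type of tropical planes.

Herrmann, Jensen, Joswig and Sturmfels \cite{HJJS} found that $\Dr(3,7)$ has
dimension six, and they proved in their Theorem~3.6 that $\dim\Dr(3,n)$ is of
order $\Theta(n^2)$. Herrmann, Joswig and Speyer \cite{HJS} computed $\Dr(3,8)$,
which has dimension eight. The general bounds of Joswig and Schr\"oter
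\cite[Theorem~31]{JS} place the dimension between $n^2/6-O(n)$ and $n^2/2$. The
upper bound goes back to Speyer \cite{Spe}, and the lower bound comes from sparse
paving matroids. Pendavingh \cite{Pen} transferred the upper bound to higher rank,
and he conjectured that sparse paving matroids give the largest dimension.

In this paper we close the gap in rank three, up to a well-known problem in finite
geometry. Theorem~\ref{thm:asymptotic} determines the coefficient of $n^2$ to
seven digits. It is larger than $1/6$, so sparse paving matroids are not optimal
in this rank. The exact coefficient is an explicit series if and only if there
are no projective planes of the orders $48,\,2400,\,7^8-1,\dots$. None of these is
a prime power. Theorem~\ref{thm:exact} gives exact dimensions, with no error
term, for special values of $n$. We do not obtain the exact dimension for all
$n$; by the same theorem, this would settle the existence of a plane of
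order~$48$.

Our lower bounds use the nested Steiner systems of Dukes \cite{Duk}. He showed
that the largest $2$-laminar family on $n$ points, pairs included, has between
$1.3818\binom n2$ and $1.3821\binom n2$ members asymptotically, and he pointed out
the role of nested projective planes. The main work here is in the upper bounds,
which must cover all cones of the Dressian. They start from the tree arrangements
of \cite[\S4]{HJJS}. These lead to colorings of triples in which no three triples
on four points have distinct colors. Such colorings also occur in anti-Ramsey
theory; see Chi and Yuan \cite{CY}.

Section~\ref{sec:dim} states the results and contains the constructions. In
Section~\ref{sec:trees} we bound the dimension by the number of classes in an
arrangement of rooted trees, plus a linear term. The classes are counted in
Section~\ref{sec:count}. In Section~\ref{sec:exact} we remove the linear term in
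the cases needed for the exact values.

\section{Dimensions}\label{sec:dim}

A vector lies in $\Dr(3,n)$ if and only if it induces a matroid subdivision of the
hypersimplex $\Delta(3,n)$ \cite[Proposition~2.2]{Spe}. The cones of the Dressian
are the secondary cones of these subdivisions \cite[Theorem~4.4]{HJJS}. The
maximal cells of a subdivision are the polytopes of connected matroids. A vector
in the lineality space is determined by its values on the bases of any connected
matroid.

A \emph{tower} is a sequence $q_0=2,\ q_1=3,\ q_2=7,\ q_3=49,\ q_4,\dots$ in which
each step is of one of two kinds:
\begin{itemize}
\item either $q_{j+1}=q_j^2-q_j+1$;
\item or $q_{j+1}=q_j^2$, and there is no projective plane of order $q_j-1$.
\end{itemize}
The step from $7$ to $49$ is allowed because there is no plane of order six
\cite{BR}. The \emph{constant} of the tower is
$\gamma=\sum_{j\ge1}\binom{q_j}{2}^{-1}$. Let $\gamma^+$ be the constant of the
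tower $2,3,7,49,2353,\dots$ whose steps after $49$ are all of the first kind, and
put
\[
 \gamma^-\ :=\ \frac13+\sum_{i\ge0}\binom{7^{2^i}}{2}^{-1}.
\]
Every tower satisfies $0.38180306<\gamma^-\le\gamma\le\gamma^+<0.38180309$.

\begin{thm}\label{thm:asymptotic}
For $n\ge5$ we have
\[
 \gamma^-\binom n2-o(n^2)\ \le\ \dim\Dr(3,n)\ \le\ \gamma^+\binom n2+n-6 .
\]
The ratio $\dim\Dr(3,n)/\binom n2$ converges to $\gamma^-$ if and only if there is
no projective plane of order $7^{2^i}-1$ for any $i\ge1$.
\end{thm}

\begin{thm}\label{thm:exact}
The dimension of $\Dr(3,2401)$ is $1100049$. The dimension of $\Dr(3,2353)$ is at
most $1056496$, with equality if and only if there is a projective plane of order
$48$. If $n=7^{2^r}$ with $r\ge2$, and there is no projective plane of order
$7^{2^i}-1$ for $1\le i<r$, then
\[
 \dim\Dr(3,n)\ =\ \binom n2\Biggl(\frac13+\sum_{i=0}^{r-1}\binom{7^{2^i}}{2}^{-1}\Biggr)-1 .
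\]
\end{thm}

Both results follow from the next theorem, which is proved in
Sections~\ref{sec:trees}--\ref{sec:exact}.

\begin{thm}\label{thm:upper}
Fix a tower with constant $\gamma$. Then $\dim\Dr(3,n)\le\gamma\binom n2+n-6$ for
all $n\ge5$. If $q_j^2-q_j+1\le n\le q_j^2$ for some $j\ge3$, then
$\dim\Dr(3,n)\le\gamma\binom n2-2$.
\end{thm}

For the lower bounds, recall that a Steiner system $S(2,k,v)$ is a family of
$k$-subsets of a $v$-set which covers each pair exactly once.

\begin{prop}\label{prop:lower}
Let $3=k_1<k_2<\dots<k_{s+1}=v\le n$ with $s\ge1$, and suppose that Steiner
systems $S(2,k_i,k_{i+1})$ exist for $1\le i\le s$. Then
\[
 \dim\Dr(3,n)\ \ge\ \binom v2\sum_{i=1}^s\binom{k_i}{2}^{-1}-1 .
\]
\end{prop}

\begin{proof}
As in \cite{Duk}, place an $S(2,k_s,v)$ on $v$ of the points, place an
$S(2,k_{s-1},k_s)$ on each of its members, and so on. Let $\cF$ be the family of
all sets that appear. It has $\binom v2\sum_{i\le s}\binom{k_i}2^{-1}$ members, and
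two members with two common points are nested.

Given weights $w_F\ge0$, let $p(xyz)$ be the total weight of the members containing
$xyz$. For fixed $x$, the sets $F\setminus x$ with $x\in F$ form a rooted tree, and
$p(xyz)$ is the depth of the lowest common ancestor of $y$ and $z$. Hence $p$
satisfies \eqref{eq:3term}. Each $F$ contains a triple that lies in no smaller
member, so $p$ determines the weights. The triples in no member of $\cF$ are the
bases of a connected matroid, and $p$ vanishes on them. These vectors therefore
form a cone of dimension $|\cF|$ modulo the lineality space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
The upper bound is part of Theorem~\ref{thm:upper}. The Fano plane is an
$S(2,3,7)$, and for $q=7^{2^i}$ the affine plane of order $q$ is an $S(2,q,q^2)$.
By Wilson's theorem \cite{Wil}, for fixed $k$ there is an $S(2,k,v)$ for all
large $v\equiv1\pmod{k(k-1)}$. So Proposition~\ref{prop:lower} shows that the lower
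limit of our ratio is at least each partial sum of $\gamma^-$.

If none of the listed planes exists, then $\gamma^-$ is the constant of a tower,
and Theorem~\ref{thm:upper} gives convergence. If there is a plane of order $q-1$
with $q=7^{2^i}$, we use the sizes $3,7,\dots,q,\,q^2-q+1$. The resulting sum
exceeds $\gamma^-$. Indeed, $\binom{q^2-q+1}2^{-1}-\binom{q^2}2^{-1}>2/q^5$, while
the later terms of $\gamma^-$ add up to less than $5/q^8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
All lower bounds come from Proposition~\ref{prop:lower} with $v=n$. For the upper
bounds we apply the second part of Theorem~\ref{thm:upper} and round down. We have
$\gamma^+\binom{2401}2<1100052$ and $\gamma^+\binom{2353}2<1056499$. If there is no
plane of order $48$, then there is a tower with $q_4=2401$, and its constant
satisfies $\gamma\binom{2353}2<1056498$. For the last statement we take a tower
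with $q_{i+2}=7^{2^i}$ for $i\le r$. In $\gamma\binom n2$, the term with $q_j=n$
contributes $1$, and the later terms together contribute less than~$1$.
\end{proof}

\section{Tree Arrangements}\label{sec:trees}

An \emph{arrangement} $T$ on a finite set $V$ consists of a rooted tree $T_x$ with
leaf set $V\setminus x$ for each $x\in V$. Each interior node has at least two
children, and no compatibility between the trees is required. The \emph{corner} of
a triple $xyz$ at $x$ is the lowest common ancestor of $y$ and $z$ in $T_x$.
Declaring the three corners of each triple to be equivalent generates an
equivalence relation on the interior nodes. Its classes are the \emph{classes} of
$T$, and their number is $c(T)$. A triple belongs to the class of its corners. The
\emph{support} of a class is the union of its triples.

In the next statement, a \emph{line} is a flat of rank two.

\begin{prop}\label{prop:reduction}
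For $n\ge5$ there are a matroid $M$ of rank three on $[n]$, an arrangement $T$ on
$[n]$ and an integer $0\le\kappa\le n-4$ such that
\begin{equation}\label{eq:reduction}
 \dim\Dr(3,n)\ \le\ c(T)+\kappa-2 ,
\end{equation}
and such that the following hold.
\begin{enumerate}
\item[(a)] Parallel classes of $M$ have at most $n/3$ points, and lines have at
most $2n/3$ points.
\item[(b)] For each line $\Lambda$ and each $x\in\Lambda$, the root of $T_x$ has a
child whose subtree $T_x^\Lambda$ contains all points of $\Lambda$ not parallel to
$x$, and only points of $\Lambda$.
\item[(c)] All roots lie in one class $\theta_0$. The subtrees $T_x^\Lambda$
together contain at least $\kappa n/3$ nodes of $\theta_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a cone of maximal dimension. Let $M$ be the matroid of a maximal cell of its
subdivision that contains the point $(3/n,\dots,3/n)$. Then $M$ is connected, and
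the rank inequalities give (a). The vectors of our cone which vanish on the bases
of $M$ form a rational cone of dimension $d=\dim\Dr(3,n)+1$. We choose $p$ in its
relative interior so that the coordinates of $p$ span a $\Q$-vector space of
dimension $d$. Then $p$ is positive on all non-bases. Put
\[
 u(xy):=\min_z p(xyz),\qquad \delta_x(y,z):=p(xyz)-u(xy)-u(xz).
\]
Note that $u(xy)>0$ if and only if $x$ and $y$ are parallel.

Let $xvw$ be a basis. Then $u(xv)=u(xw)=0$, and \eqref{eq:3term} shows that
$\delta_x\ge0$. It follows that for each $y$ there is a $z$ with
$\delta_x(y,z)=0$, namely a point attaining $u(xy)$. We claim that the minimum of
$\delta_x$ on the three pairs in any triple $yzw$ is attained twice. Suppose that
$\delta_x(y,z)$ is the unique minimum, and choose $v$ with $\delta_x(v,w)=0$. Then
$v\ne y,z$, and the first sum in \eqref{eq:3term} is the unique minimum, which is
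impossible. Hence there is a rooted tree $T_x$, with heights increasing strictly
from $0$ at the root, in which $\delta_x(y,z)$ is the height of the lowest common
ancestor of $y$ and $z$.

If $y$ and $z$ are not parallel to $x$, then $\delta_x(y,z)=p(xyz)$. This proves
(b). The corners of a basis are roots, and the basis exchange graph is connected.
So all roots lie in one class $\theta_0$. Let $\kappa$ be the number of distinct
positive values of $u$. Modulo the $\Q$-span of these values, $p$ is constant on
each class and zero on $\theta_0$. Thus $d\le\kappa+c(T)-1$, which is
\eqref{eq:reduction}.

Let $C$ be a parallel class, and let $v,w$ complete its points to bases. For
$y,z\in C$ one of $\delta_y(z,v)$ and $\delta_y(z,w)$ vanishes. Hence
$u(yz)=\min\{\delta_v(y,z),\delta_w(y,z)\}$. So the minimum of $u$ is also attained
twice on each triple in $C$, and $u$ takes at most $|C|-1$ values on $C$. Since $M$
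has at least four parallel classes, we get $\kappa\le n-4$.

Finally, let $u(yz)>0$. By (a) and (b), at least $n/3$ points $x$ are not parallel
to $y$ and satisfy $\delta_y(x,z)=0$. For these points the triple $xyz$ lies in
$\theta_0$, and its corner at $x$ has height $u(yz)$. This corner lies in
$T_x^\Lambda$, where $\Lambda$ is spanned by $x$ and $y$. Distinct values of $u$
give distinct nodes, and (c) follows.
\end{proof}

A class is a \emph{product} if its triples are the transversals of three disjoint
sets $A,B,C$. We call $T$ \emph{reduced} if no class with support of size four or
five is a product.

\begin{lem}\label{lem:reduced}
Each arrangement can be changed into a reduced one with the same number of classes.
For $n\ge6$ this preserves the properties in Proposition~\ref{prop:reduction}.
\end{lem}

\begin{proof}
Let $\theta=A\times B\times C$ be a product with at most five points and
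$|C|\ge2$. For $x\in A$ the tree $T_x$ has exactly one node in $\theta$, and its
two children have the leaf sets $B$ and $C$. The same holds with the roles of the
three sets permuted. Fix $z\in C$. For each $x\in A\cup B$ we detach the child
other than $C$ from this node, suppress the node, and attach the detached subtree
as a sibling of the leaf $z$.

The triples outside $\theta$ keep their corners, and $A\times B\times\{z\}$ becomes
a class. Let $y\in C\setminus z$. The triples $xyz$ with $x\in A\cup B$ have a
common corner at $y$, so they lie in one class. The triples in
$A\times B\times\{y\}$ join that class, and no old classes are merged. Repeating
this for $A$ and $B$ increases the number of classes with a single triple. So the
process ends. If $n\ge6$ then $\theta$ contains no root. All changes then take
place within subtrees below the roots, and the nodes of $\theta_0$ persist.
\end{proof}

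\section{Counting Classes}\label{sec:count}

We fix a tower with constant $\gamma$. An integer $k$ with $q_j\le k<q_{j+1}$ has
\emph{level} $j$ and \emph{weight}
\[
 t(k)\ =\ t_j\ :=\ \frac{q_j-1}{2}\sum_{i>j}\binom{q_i}2^{-1}.
\]
The level and the weight of a set are those of its size. Writing $q=q_j$ and
$Q=q_{j+1}$, we have
\begin{equation}\label{eq:identity}
 Q\Bigl(\frac{Q-1}{q-1}\,t_j-t_{j+1}\Bigr)=1,\qquad\text{so}\qquad
 t_j>\frac{q-1}{Q(Q-1)}\ge\frac1{q^2(q+1)} .
\end{equation}
The first weights are
\[
 t_0=\tfrac\gamma2=0.19090\ldots,\qquad t_1=\gamma-\tfrac13=0.04846\ldots,\qquad
 t_2=3\gamma-\tfrac87=0.002552\ldots .
\]
For $j\ge3$ we have $t_j<3/q^3$ and $t_{j-1}>6/(q(q-1))$, and hence
\begin{equation}\label{eq:gap}
 t_{j-1}-t_j\ >\ 6/q^2 .
\end{equation}
In particular, $t_0\ge3t_1$ and $t_{j-1}\ge(q_j+1)t_j$ for all $j\ge2$.

The goal of this section is the following bound. Together with
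Proposition~\ref{prop:reduction} it gives the first part of
Theorem~\ref{thm:upper}.

\begin{thm}\label{thm:classes}
An arrangement on $m\ge2$ points has at most $\gamma\binom m2-m\,t(m)$ classes.
\end{thm}

We use induction on $m$. For $m=2,3,4$ there are at most $0,1,2$ classes, and the
bound holds. So let $T$ be a reduced arrangement on a set $V$ of size $m\ge5$.

A set $K\subseteq V$ with at least two points is \emph{closed} if, for each
$x\in K$, the set $K\setminus x$ is the leaf set of the subtree at some node of
$T_x$. All pairs are closed, and two closed sets with two common points are nested.
The maximal closed proper subsets of $V$ are called \emph{blocks}. Each pair lies in
exactly one block.

The arrangement restricts to each block $K$. The triples in $K$ have their corners
in this restriction, and no other triple has a corner there. Hence each class of
$T$ is a class of one of the restrictions, or else it has no node in any of them.
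In the second case we call it \emph{outer}. We cut off the restrictions and regard
the blocks through $x$ as the leaves of $T_x$. If $z\notin K$, then all triples
$zxy$ with $x,y\in K$ lie in the same outer class.

Order the blocks by size, breaking ties arbitrarily. Consider an interior node of
$T_x$, and let $L$ be the largest block below it. From each child that does not
contain $L$ we take the largest block $K$. We say that $K$ is \emph{charged} at $x$
to the class of the node, and that $L$ is its \emph{partner}. Every block through
$x$ is charged exactly once at $x$, except for the largest one, $K_x$. Let
$X(\theta)$ be the total weight of the charges to the outer class $\theta$, and put
\[
 R\ :=\ \sum_{x\in V}\bigl(t(|K_x|)-t(m)\bigr)\ \ge\ 0 .
\]
Then $\sum_K|K|\,t(|K|)=\sum_\theta X(\theta)+R+m\,t(m)$. Applying the induction
hypothesis to all blocks yields
\begin{equation}\label{eq:master}
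 c(T)\ \le\ \gamma\binom m2-m\,t(m)-R-\sum_{\theta\text{ outer}}\bigl(X(\theta)-1\bigr).
\end{equation}
We will show that $X(\theta)\ge1$ for all outer classes but at most one, and then
deal with the exception.

Fix an outer class $\theta$ with support $S$. Two blocks through $x$ are
\emph{separated} if their lowest common ancestor in $T_x$ lies in $\theta$. A point
$z\notin K$ \emph{sees} the block $K$ if the triples $zxy$ with $x,y\in K$ lie in
$\theta$. We use three facts throughout:
\begin{itemize}
\item a block charged to $\theta$ is separated from its partner;
\item if $K$ and $L$ are separated at $x$, then each point of $K\setminus x$
sees $L$;
\item if $z$ sees $K$, then the $|K|$ blocks joining $z$ to $K$ are pairwise
separated.
\end{itemize}
The \emph{level} $j$ of $\theta$ is the largest level of a block charged to it. We
write $q=q_j$, $Q=q_{j+1}$ and $t=t_j$. A block is \emph{big} if it has at least $q$
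points, and \emph{small} otherwise. A point is \emph{heavy} if it sees a big block.
From now on, charges are charges to $\theta$ unless another class is named. Each
has weight at least $t$. The \emph{excess} $\Pi$ is the sum of $t(|K|)-t$ over all
charges, and $b_x$ is the number of small charges at $x$.

\begin{lem}\label{lem:family}
Suppose that a subtree of $T_x$ contains $s$ pairwise separated blocks. Then it
carries at least $s-1$ charges. If it carries at most $b$ small charges, where
$b\le s-2$, then it contains $s-b$ pairwise separated big blocks.
\end{lem}

\begin{proof}
Let $b$ be the exact number of small charges. We show by induction that $b\ge s-1$
if the subtree has no big block, and that otherwise it has $\max\{1,s-b\}$ pairwise
separated big blocks. This is clear for $s\le1$. If the top node is not in
$\theta$, then the $s$ blocks lie below one child, and we apply induction to it.

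Suppose that the top node is in $\theta$, and that its children contain
$s_1,s_2,\dots$ of the given blocks. If there is no big block, then all children
but one give a small charge at the top node, and $b\ge s-1$. Otherwise, each child
without a big block gives a small charge at the top node, so it accounts for at
least $s_i$ small charges. The big blocks found in the other children are pairwise
separated. This proves the claim. The first assertion is the same argument with all
blocks regarded as small.
\end{proof}

In particular, each heavy point carries at least $q-1$ charges.

\begin{lem}\label{lem:large}
If some point sees a block of size at least $\max\{7,Q\}$, then $X(\theta)>1.4$.
\end{lem}

\begin{proof}
At least $\max\{7,Q\}-1$ blocks are charged at that point. Let $K$ be one of them.
Each of its other points sees its partner, and so carries at least $|K|-1$ charges.
Thus $K$ accounts for weight at least $t(|K|)+(|K|-1)^2t$, and different blocks
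account for different charges. The total is at least $12t_0$ for $j=0$, and at
least $6\min\{t_0+t_1,5t_1\}$ for $j=1$. For $j\ge2$ it is at least
$(Q-1)\min\{t_{j-1},(q-1)^2t\}>2$.
\end{proof}

For $j\ge1$, let $a$ be the largest number of pairwise separated big blocks through
one point. Since some big block is charged, we have $a\ge2$.

\begin{lem}\label{lem:star}
Let $j\ge1$. There are at least $a(q-1)$ heavy points and at least $a(q-1)^2+a-1$
charges. If $a<q$, then there are at least $a(q-a)(q-1)\ge(q-1)^2$ small charges,
and $X(\theta)>1$.
\end{lem}

\begin{proof}
The common point of $a$ pairwise separated big blocks carries at least $a-1$
charges. Their other points are heavy, and there are at least $a(q-1)$ of them.
By Lemma~\ref{lem:family}, each heavy point $z$ has $b_z\ge q-a$. Let $a<q$. For
$q=3$ we get $X(\theta)\ge4t_0+5t_1=7\gamma-\frac53>1$. For $q\ge7$ we get
$X(\theta)\ge(q-1)^2t_{j-1}>1.7$.
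\end{proof}

\begin{prop}\label{prop:deficient}
Suppose that $X(\theta)<1$. Then $j\ge1$, $a\ge q$ and $X(\theta)>0.65$. There are
at most $q$ small charges, each point of $V$ is heavy, and $\theta$ contains all
roots.
\end{prop}

\begin{proof}
Note that if $S$ is closed then $S=V$, because $\theta$ is outer.

\emph{Step 1: the level is positive.} Suppose that $j=0$. Since $t_0>1/6$, there
are at most five charges, and so $|S|\le5$. If $|S|\le4$, then $S$ is not closed.
Some $w\in S$ is then not below the highest node of $\theta$ in some $T_x$. This
forces $\theta=\{xyz,wyz\}$, which is a product.

If $|S|=5$, then each point of $S$ has exactly one node in $\theta$, with two
children. So the link of each point in $\theta$ is a complete bipartite graph. Take
$xyz\in\theta$, and let $A,B,C$ be the sets of points that complete $yz$, $xz$, $xy$
to triples of $\theta$. The links of $x$ and $y$ are $B\times C$ and $A\times C$.
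Hence the link of each point of $C$ is $A\times B$. By symmetry, $\theta$ is the
product $A\times B\times C$. In both cases $T$ is not reduced, a contradiction.

So $j\ge1$. Lemma~\ref{lem:star} gives $a\ge q$ and at least $(q^2-q+1)(q-1)$
charges. Therefore $X(\theta)\ge1-D_j+\Pi$, and
\begin{equation}\label{eq:excess}
 \Pi\ <\ D_j\ :=\ 1-(q^2-q+1)(q-1)\,t .
\end{equation}
Here $D_1<0.322$, $D_2<0.342$, and $D_j<3/q$ for $j\ge3$. Each small charge adds at
least $t_{j-1}-t$ to $\Pi$. So the number of small charges is at most $2$ for
$q=3$, at most $7$ for $q=7$, and less than $q/2$ for $q\ge49$.

\emph{Step 2: all points of $S$ are heavy.} Suppose that $w\in S$ is not. Let $i<j$
be the largest level of a block seen by $w$, and put $k=q_i$ and
$\varepsilon=t_i-t$. Call $y$ a \emph{neighbor} of $w$ if some triple $wyz$ lies in
$\theta$. Consider the corner of this triple at $y$. The point $w$ sees all blocks
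below the child containing $z$, so these have level at most $i$. Hence a block of
level at most $i$ is charged at this corner. Thus each neighbor adds at least
$\varepsilon$ to $\Pi$.

At least $k-1$ blocks are charged at $w$. Such a block $K$ contains $|K|-1$
neighbors, so it accounts for at least $t(|K|)-t+(|K|-1)\varepsilon$ of the excess.
If $K$ has level at least $i$, this is at least $k\varepsilon$. If it has lower
level, this is at least $(k+1)\varepsilon$, because $t_{i-1}\ge kt_i$. If some
charged block has level at least $i$, then the partner of the largest one supplies
$k-1$ further neighbors. In either case
\[
 \Pi\ \ge\ (k^2-1)(t_i-t_{i+1}).
\]
The right side exceeds $0.42$ for $i=0$ and $0.36$ for $i=1$. For $i\ge2$ it exceeds
$3/q_{i+1}\ge3/q$, by \eqref{eq:gap}. This contradicts \eqref{eq:excess}. We
conclude that
\begin{equation}\label{eq:support}
 X(\theta)\ \ge\ (q-1)\,t\,|S|+\Pi .
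\end{equation}

\emph{Step 3: an inequality for small charges.} Let $F$ be a family of $q$ pairwise
separated blocks through $y$. Let $y'\in S\setminus y$ be such that no triple
$yy'z$ with $z$ in a block of $F$ lies in $\theta$. We claim that $b_y>b_{y'}$.

Write $b=b_y$ and $b'=b_{y'}$, and suppose that $b\le b'$. Then $b\le q-2$. The
point $y'$ is not below the lowest common ancestor $\rho$ of $F$, and no triple
$yy'z$ with $z$ below $\rho$ lies in $\theta$. By Lemma~\ref{lem:family} there are
$q-b$ pairwise separated big blocks below $\rho$. Let $A$ be their union. A block
$L$ through $y'$ meets $A$ in at most one point. Otherwise it would meet two of
these blocks away from $y$, so that $y$ would see $L$, and some $yy'z$ with $z\in A$
would lie in $\theta$.

Let $L_1,\dots,L_{q-1}$ be charged at $y'$, and let $L_0$ be the partner of the
largest block charged at $y'$. These $q$ blocks are distinct and lie in $S$, and
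$L_0$ is the largest of them. So
\[
 |S|\ \ge\ 2+(q-b)(q-1)+\sum_{i=0}^{q-1}\bigl(|L_i|-2\bigr).
\]
If $b'\le q-2$, then at least $q-b'$ of the blocks $L_0,\dots,L_{q-1}$ are big. We
substitute this into \eqref{eq:support}.

For $q=3$, the pairs $(b,b')=(0,0),(0,1),(0,2),(1,1)$ give $|S|\ge11,10,8,8$. In
each case $X(\theta)\ge2t_1|S|+(b+b')(t_0-t_1)>1$.

For $q\ge49$ we get $|S|\ge\frac32q(q-2)$, and $X(\theta)>1$ by
\eqref{eq:identity}.

For $q=7$ we count in units of $t$, where $t_1-t>17.9\,t$ and $t_0-t>73\,t$. The
set $A$, the point $y'$ and the excess at $y$ give at least $264-18.1\,b$ units.
For $i\ge1$ the block $L_i$ gives $6(|L_i|-2)$ units plus its excess. This is at
least $30$ if it is big, at least $23.9$ if its size is between $3$ and $6$, and at
least $73$ if it is a pair. Together with $L_0$, these blocks give at least $149.4$
units, and at least $210-6.1\,b'$ units if $b'\le5$. We use the first bound for
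$b\le1$. We use the second for $b\in\{2,3\}$, where $b'\le7-b$. In both cases
$X(\theta)>395\,t>1$. The claim is proved.

\emph{Step 4: $S$ is closed.} Let $x\in S$ see the big block $K_0$, and let $\nu$ be
the highest node of $\theta$ in $T_x$ that lies above all points of $K_0$. Suppose
that $w\in S\setminus x$ is not below $\nu$. Then no triple $xwy$ with $y$ below
$\nu$ lies in $\theta$, and Step~3 gives $b_x>b_w$. As there are at most $q$ small
charges, some $z\in K_0$ has $b_z=0$. This point lies on a family $F$ of $q$
pairwise separated big blocks.

By Step~3, each of $x$ and $w$ sees some member of $F$. We claim that they see a
common member $K$. If one of them is not below the lowest common ancestor of $F$ in
$T_z$, then it sees all members. Otherwise they lie below the same child of that
node, because $xwz\notin\theta$, and we take $K$ below another child.

Since $x$ sees $K$ and $z\in K$, all points of $K$ lie below $\nu$. So no triple
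$wxy$ with $y\in K$ lies in $\theta$. Applying Step~3 to the blocks joining $w$ to
$K$ gives $b_w>b_x$, a contradiction. Hence the leaf set of $\nu$ is $S\setminus x$.
Thus $S$ is closed, $S=V$, and $\nu$ is the root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
By \eqref{eq:master} we may assume that $X(\theta)<1$ for some outer class
$\theta$. It is unique, since it contains the roots. Each block is seen by some
point, so all blocks have fewer than $Q$ points by Lemma~\ref{lem:large}. Since
$a\ge q$, we have $m\ge q^2-q+1$. If $Q=q^2-q+1$, then \eqref{eq:identity} gives
\[
 X(\theta)+R\ \ge\ m\,(qt-t_{j+1})\ \ge\ 1,
\]
and we are done. So let $Q=q^2$. Then $q\ge7$, and there is no projective plane of
order $q-1$. Call a point \emph{regular} if it carries no small charge to $\theta$.
All but at most $q$ points are regular. From $m(q-1)t<1$ and \eqref{eq:identity} we
see that each point lies on at most $q+3$ big blocks.

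Suppose first that some point sees a big block with respect to another outer class
$\theta'$. We show that $X(\theta')>1.4$, which suffices because $X(\theta)>0.65$.
If $\theta'$ has lower level than $\theta$, this is Lemma~\ref{lem:large}.
Otherwise it is enough to find $(q-1)^2$ small charges to $\theta'$. By
Lemma~\ref{lem:star}, we may assume that $q(q-1)$ points are heavy for $\theta'$. At
least $q(q-2)$ of them are regular. At a regular point, $q-1$ big blocks are charged
to $\theta$ and one is not charged, which leaves at most three for $\theta'$. So each
of these points carries at least $q-4\ge3$ small charges to $\theta'$, as required.

Now suppose that big blocks are seen only with respect to $\theta$. Then each
charge with a big partner goes to $\theta$. Let $W_x$ be the weight of $K_x$ plus
the weights of the charges to $\theta$ at $x$. It includes the weights of all big
blocks through $x$, and that of the largest small one if there is any. Also, the
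regular points are those that lie on no small block. Call $x$ \emph{good} if it is
not regular or lies on at least $q+1$ blocks. A good point has $W_x\ge(q+1)t$, and
every point has $W_x\ge t(m)$. If there are $q^2$ good points, then
\[
 X(\theta)+R\ =\ \sum_x\bigl(W_x-t(m)\bigr)\ \ge\ q^2\bigl((q+1)t-t_{j+1}\bigr)\ =\ 1 .
\]
It remains to find these points.

Assume that all big blocks have exactly $q$ points. A regular point shows that
$m\equiv1\pmod{q-1}$. If $m\ge q^2$, then all points are good. Otherwise
$m=q^2-q+1$. A point on a small block is joined by small blocks to a positive
multiple of $q-1$ points. So either there are no small blocks, or they cover
exactly the pairs of one $q$-set, and we replace them by that set. The result is a
projective plane of order $q-1$, which is impossible.

Assume finally that there is a \emph{long} block, that is, one with more than $q$
points. Let $k$ be the largest size. Since $a\ge q$, at least $(q-1)(q-2)>q$ points
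lie off a block of size $k$. One of them is regular, so $m\ge1+k(q-1)\ge q^2$. Each
point off a long block is good. Suppose that $x$ is not good. Then $x$ lies on at
most $q$ blocks, among them all long ones. If there were only one long block, we
would get $m\le k+(q-1)^2<1+k(q-1)$. So two long blocks meet in $x$, and all other
points are good. Another regular point on one of these two blocks lies on at least
$q+1$ big blocks, one of them long. Hence $m\ge q^2+1$, and there are $q^2$ good
points.
\end{proof}

\section{Removing the Linear Term}\label{sec:exact}

The term $\kappa$ in \eqref{eq:reduction} comes from the parallel classes of $M$. It
is not counted by the classes of $T$. We now show that, for special $n$, the class
of the roots has enough weight to absorb it. The idea is that a line of $M$ is too
short to contain many big blocks. This is made precise by a form of Johnson's
bound~\cite{Joh}.

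\begin{lem}\label{lem:johnson}
Consider sets of size at least $s$, any two of which share at most one point. If
their union has $\ell<s^2$ points, then their sizes add up to at most
$\ell/(1-\ell/s^2)$.
\end{lem}

\begin{proof}
Let $I$ be the sum of the sizes, and let the point $x$ lie in $g_x$ of the sets.
There are at most $I/s$ sets, so $I^2/\ell-I\le\sum_xg_x(g_x-1)\le I^2/s^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Only the second part remains. Let $q=q_j\ge49$ and $t=t_j$, and let
$q^2-q+1\le n\le q^2$. Take $M$, $T$ and $\kappa$ from
Proposition~\ref{prop:reduction}, with $T$ reduced by Lemma~\ref{lem:reduced}. If
$\kappa=0$, the result follows from Theorem~\ref{thm:classes}. So let $\kappa\ge1$.
The class $\theta_0$ is outer, and all other outer classes have $X(\theta)\ge1$ by
Proposition~\ref{prop:deficient}. In view of \eqref{eq:reduction} and
\eqref{eq:master}, it suffices to show that
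\begin{equation}\label{eq:goal}
 X(\theta_0)\ \ge\ \kappa+1 .
\end{equation}

Charges and seeing now refer to $\theta_0$, and a block is big if it has at least
$q$ points. By property (b), each block lies in a line of $M$. So it has at most
$2n/3$ points, and all big blocks have weight $t$. Let $N$ be the number of charges
at nodes of the subtrees $T_x^\Lambda$. Property (c) gives $N\ge\kappa n/3$. We claim
that at most $0.426\,N$ of these charges are big.

Call a big block \emph{concentrated} if all but at most nine of its points lie in
one parallel class. The numbers of big and small charges at a node do not depend on
the order among the big blocks. We may therefore put the concentrated blocks before
the other big blocks.

We first count charges of concentrated blocks. Their traces on a parallel class $C$
in which they are concentrated have size at least $q-9$, and $|C|\le q^2/3$. By
Lemma~\ref{lem:johnson}, the sizes of these traces add up to at most $2.001\,|C|$.
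Hence the sizes of all concentrated blocks add up to at most
$2.001\,nq/(q-9)<2.452\,n$. This bounds the number of their charges.

Suppose that some block $K$ is concentrated in $C$, and take $x\in K\cap C$. By (a)
and (b), at least $n/3$ points $y\notin C$ lie below a different child of the root
of $T_x$ than $K$ does. Each such $y$ sees $K$. The blocks joining $y$ to $K\cap C$
lie in one subtree $T_y^\Lambda$, which thus carries at least $q-10\ge39$ charges.
So $N\ge13n$. In any case, concentrated blocks account for at most $0.189\,N$
charges.

Next fix a line $\Lambda$, and consider the charges of non-concentrated big blocks
in the subtrees $T_x^\Lambda$. Their partners are also big and not concentrated. Let
$\mathcal K$ consist of all these blocks and their partners, and let $\ell$ be the
size of their union. They lie in $\Lambda$, so by Lemma~\ref{lem:johnson} their
sizes add up to at most $3\ell$. In particular, $|\mathcal K|\le3\ell/49$. At each
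point of the union, the largest member of $\mathcal K$ is not among the charges
under consideration. So there are at most $2\ell$ of these charges.

On the other hand, each $K\in\mathcal K$ is separated from some $L\in\mathcal K$ at
a point $x$. Each $z\in K\setminus x$ sees $L$, and at least ten points of $L$ are
not parallel to $z$. Hence $T_z^\Lambda$ carries at least nine charges. This applies
to at least $46\ell/49$ points $z$. Summing over all lines, we find that
non-concentrated big blocks account for at most
$\frac{2\cdot49}{9\cdot46}\,N<0.237\,N$ charges. The claim follows.

Thus there are at least $0.574\,\kappa n/3$ small charges. By \eqref{eq:gap}, each
has weight greater than $t+6/q^2$. Since $n\ge0.98\,q^2$, their weights exceed $t$
by a total of at least $1.125\,\kappa$.

If no charge to $\theta_0$ is big, we also count one charge at each root, and we
obtain $X(\theta_0)\ge6(N+n)/q^2>\kappa+1$. Otherwise $\theta_0$ has level $j$, and
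Lemma~\ref{lem:star} applies. If $a\ge q-1$, then there are at least $(q-1)^3$
charges, and
\[
 X(\theta_0)\ \ge\ (q-1)^3t+1.125\,\kappa\ >\ 0.92+1.125\,\kappa\ >\ \kappa+1 .
\]
If $2\le a\le q-2$, then there are at least $2(q-2)(q-1)$ small charges. Hence
$X(\theta_0)\ge\max\{11,\,1.125\,\kappa\}\ge\kappa+1$. This proves \eqref{eq:goal}.
\end{proof}

Our methods leave two questions open:
\begin{itemize}
\item Does $\dim\Dr(3,n)\le\gamma^+\binom n2-2$ hold for all $n\ge5$? Rounded down,
this bound is attained for $n=7$ and $n=8$. With Proposition~\ref{prop:lower} it
would give the dimensions $11$ for $n=9$ and $447$ for $n=49$.
\item Can one show that $\dim\Dr(3,n)/\binom n2$ converges without any hypothesis on
projective planes?
\end{itemize}

\end{document}
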